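\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
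\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Sharp exponents for the Dirichlet problem]{The sharp range of exponents for the Dirichlet problem in domains with lower dimensional boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J70}
\keywords{Degenerate elliptic operators, Dirichlet problem, complex coefficients, $p$-ellipticity, Carleson measures, counterexamples}

\begin{abstract}
We study the Dirichlet problem with $L^q$ data for operators $-\div|t|^{d+1-n}\cA\nabla$ with complex coefficients in $\R^n\setminus\R^d$ and in the half-space, when the last $n-d$ rows of $\cA$ satisfy a small Carleson condition. If these rows are real and $\cA$ is $p$-elliptic, $p\ge2$, the problem is well-posed for $p'\le q\le pd/(d-1)$. Both endpoints are optimal, for all $n$, $d$ and $p$. The lower right block of $\cA$ need not be a multiple of the identity.

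If $\cA$ has small mean oscillation in the directions parallel to the boundary, $p$-ellipticity can be dropped and any $q\in(1,\infty)$ is allowed. Finally, in contrast with the real case, a finite Carleson norm does not give well-posedness for any $q$, even when $\cA$ is uniformly close to the identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}

Let $1\le d\le n-1$ and write the points of $\R^n$ as $(x,t)\in\R^d\times\R^{n-d}$. We take $\Omega=\R^n\setminus\R^d$ if $d<n-1$, and $\Omega=\R^{d+1}_+$ if $d=n-1$. We consider the operators
\[ \cL=-\div|t|^{d+1-n}\cA\nabla, \]
where $\cA$ is bounded and elliptic; for $d<n-1$ they were introduced by David, Feneuil and Mayboroda \cite{DFM1}. We want to know for which $q$ the Dirichlet problem (D$_q$) with data in $L^q(\R^d)$ is well-posed when the oscillations of $\cA$ are controlled by a Carleson measure.

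For real coefficients in co-dimension 1, a finite Carleson norm gives (D$_q$) for some $q$ (Kenig and Pipher \cite{KP}), and a small norm gives it for any prescribed $q$ (Dindo\v s, Petermichl and Pipher \cite{DPP}). Dindo\v s and Pipher \cite{DP1} extended the second result to complex matrices that are $q$-elliptic, with a structural condition on the last row. For $p$-elliptic matrices, $p\ge2$, they later showed that solvability extrapolates upwards as far as $pd/(d-1)$ \cite{DP3}; the case $p=2$ is due to Shen \cite{Sh2}. They reached $pd/(d-p)$ when all the entries satisfy a small Carleson condition \cite{DP2}. For matrices and systems that are merely elliptic, with a small Carleson condition on all the entries and a normalized last row, the best range we know of is $2-\eps<q<2d/(d-2)+\eps$ \cite{DHM,Di}.

In higher co-dimension, the reference result is Theorem 1.4 of Feneuil, Mayboroda and Zhao \cite{FMZ}. It gives (D$_q$) when $\cA$ is $q$-elliptic and its last $n-d$ rows are, up to a small Carleson perturbation, real, slowly varying, and of the form $(\cB_3\ \ bI)$ with $b$ scalar. No regularity is asked of the first $d$ rows. For real coefficients, Feneuil \cite{Fe} obtained the $A_\infty$ property of the elliptic measure with $bI$ replaced by $b\mathcal T_4$, where $\mathcal T_4$ is either independent of $x$ or adapted to the radial direction.

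This leaves several questions. Is $q$-ellipticity needed, and what is the exact range of $q$? Can the lower right block be a general slowly varying matrix? Can the Carleson norm be large? We answer them below.

\subsection{Main result}

We use polar coordinates $t=r\theta$. Let $d\theta$ be the uniform probability measure on the unit sphere of $\R^{n-d}$ (the point mass at $\theta=1$ if $d=n-1$). The measure $dm=dx\,dr\,d\theta$ is a multiple of $|t|^{d+1-n}dx\,dt$. Dot products are bilinear. A solution is a function $u\in W^{1,2}_{loc}(\Omega)$ such that $\int\cA\nabla u\cdot\nabla\varphi\,dm=0$ for all $\varphi\in C_0^\infty(\Omega)$. For $x\in\R^d$ and $\rho>0$, set
\[ T(x,\rho)=\{(y,t)\in\Omega:\ |y-x|<\rho,\ |t|<\rho\},\qquad W(x,\rho)=T(x,\rho)\cap\{|t|>\rho/2\}, \]
and let $u_{x,\rho}$ be the $m$-average of $u$ on $W(x,\rho)$. The maximal and square functions are
\[ \wt Nu(x)=\sup_{\rho>0}\Big(\fint_{W(x,\rho)}|u|^2dm\Big)^{1/2},\qquad
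Su(x)=\Big(\int_{|y-x|<|t|}|\nabla u|^2\frac{dm}{|t|^{d-1}}\Big)^{1/2}. \]
We say that (D$_q$) is \emph{well-posed} if, for each $g\in L^q(\R^d)$, there is exactly one solution with $\wt Nu\in L^q$ and $\lim_{\rho\to0}u_{x,\rho}=g(x)$ a.e., and if $\|\wt Nu\|_q\le C\|g\|_q$. The shape of the Whitney regions plays no role (see \eqref{ustar} and Step 1 of Section \ref{Suniq}), so this is the notion used in \cite{FMZ}.

For $p\ge2$, the matrix $\cA$ is \emph{$p$-elliptic with constant $M$} if $|\cA|\le M$ and, a.e.,
\begin{equation}\label{pell}
\Re(\cA\xi\cdot\bar\xi)-(1-2/p)\,|\cA\xi\cdot\xi|\ge M^{-1}|\xi|^2\qquad\text{for }\xi\in\C^n .
\end{equation}
This is the condition of \cite{CD,DP1,FMZ}, where it is also called $p'$-ellipticity. For $p=2$ we simply say \emph{elliptic}.

\begin{defi}
We write $f\in CM(\kappa)$ if $|f|\le M$ and $\int_{T(x,\rho)}|f|^2|t|^{-1}dm\le\kappa\rho^d$ for all $x$ and $\rho$. We say that $\cA$ satisfies $(\cH_\kappa)$ if
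\[ \cA=\begin{pmatrix}\cA_1&\cA_2\\ \cB_3+\cB_3'&\cB_4\end{pmatrix}+\cC, \]
where $\cA$ and the $(n-d)\times(n-d)$ block $\cB_4$ are elliptic with constant $M$, $|\cB_3|+|\cB_3'|\le M$, and
\[ |t|\nabla\cB_3,\quad |t|\nabla\cB_4,\quad \cC,\quad |t|\nabla_x\cB_3',\quad |t|\Div_t\cB_3'\quad\in\ CM(\kappa). \]
Here $\Div_tV=|t|^{n-d-1}\div_t(|t|^{d+1-n}V)$ is applied to each column.
\end{defi}

When $\cB_3'=0$, this is the usual Carleson condition, imposed on the last $n-d$ rows only. The hypothesis $(\cH^1_\kappa)$ of \cite{FMZ} corresponds to $\cB_3=0$, $\cB_4=bI$, with $b$ and $\cB_3'$ real, and with a stronger Carleson norm that involves suprema on Whitney regions.

\begin{defi}
We say that $\cA$ satisfies $(\mathcal O_\kappa)$ if, for all $x$ and $\rho$,
\[ \fint_{T(x,\rho)}\Big|\cA(y,t)-\fint_{B(x,\rho)}\cA(y',t)\,dy'\Big|^2dm(y,t)\le\kappa . \]
\end{defi}

\begin{thm}\label{Main}
Let $M\ge1$, $2\le p<\infty$ and $1<q<\infty$. There is $\kappa=\kappa(n,M,p,q)>0$ with the following property. Assume that $\cA$ satisfies $(\cH_\kappa)$ and one of the two conditions below.
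\begin{enumerate}[(a)]
\item $\cB_3$, $\cB_3'$ and $\cB_4$ are real, $\cA$ is $p$-elliptic with constant $M$, and
\begin{equation}\label{range}
p'\le q\le \frac{pd}{d-1}\qquad\text{(no upper restriction if $d=1$)}.
\end{equation}
\item $\cA$ satisfies $(\mathcal O_\kappa)$, and $\cB_4$ is real if $d<n-1$.
\end{enumerate}
Then (D$_q$) is well-posed, and
\[ \|\wt Nu\|_q+\|Su\|_q\le C(n,M,p,q)\|g\|_q . \]
For a.e.\ $x$, the $L^2$ Whitney averages of $u-g(x)$ tend to $0$ non-tangentially at $x$. If $g\in C_0^\infty(\R^d)$, then $u$ is the Lax--Milgram solution.
\end{thm}

A few comments are in order.
\begin{itemize}
\item The well-posedness in \cite[Theorem 1.4]{FMZ} is contained in case (a) with $p=\max(q,q')$. When $d=n-1$, and under the hypotheses of \cite{FMZ}, existence in the range \eqref{range} also follows by combining \cite{FMZ} with \cite{DP3}. What (a) adds is the general block $\cB_4$, the averaged Carleson condition, and existence and uniqueness in the whole range \eqref{range} in every co-dimension.
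\item Case (b) uses no $p$-ellipticity and allows every $q\in(1,\infty)$. The condition $(\mathcal O_\kappa)$ involves no summation over scales and no regularity in $t$. Entries $f$ with $|t|\nabla_xf\in CM(\kappa)$ satisfy it with $C\sqrt\kappa$ in place of $\kappa$, by the Poincar\'e inequality on $\{|t|>\sqrt\kappa\rho\}$. Thus in the half-space, \emph{every} complex elliptic matrix with $t\nabla\cA\in CM(\kappa)$ and $\kappa$ small is covered.
\item When $d=n-1$, the proof of (b) never uses that $u$ is scalar. It applies to systems with the Legendre condition, with the function $G$ of Section \ref{SG} replaced by the matrix $t(\cB_4^T)^{-1}$ and the numbers $\lambda$ replaced by vectors.
\end{itemize}

\subsection{Sharpness}

The range \eqref{range} cannot be enlarged, even if the Carleson norm is zero.

\begin{thm}\label{Sharp}
Let $1\le d\le n-1$ and $2\le p<\infty$, and let $q\in(1,\infty)$ lie outside the range \eqref{range}. There is a $p$-elliptic matrix $\cA$ whose last $n-d$ rows are $(0\ \ I)$, and a solution $u\not\equiv0$, such that $\wt Nu\in L^q$ and $u_{x,\rho}\to0$ a.e. In particular (D$_q$) is not well-posed.
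\end{thm}

The requirement that $\cB_4$ be real in (b) cannot be removed either; see Remark \ref{B4}. As for large Carleson norms, real and complex coefficients behave in opposite ways.

\begin{thm}\label{Large}
\begin{enumerate}[(i)]
\item If $\cA$ satisfies $(\cH_K)$ for some $K<\infty$ and all the matrices in the decomposition are real, then the elliptic measure of $\cL$ is $A_\infty$ with respect to the Lebesgue measure.
\item For each $\eps>0$ there is a complex matrix $\cA=I+\cC$, with $|\cC|\le\eps$ and $\cC\in CM(K)$ for some $K<\infty$, such that (D$_q$) is not well-posed for any $q\in(1,\infty)$.
\end{enumerate}
\end{thm}

Part (i) extends the theorem of \cite{KP} to all co-dimensions with no structural assumption. Part (ii) shows that this theorem, and the perturbation theorem of \cite{FKP}, fail for $p$-elliptic matrices, however large $p$ is. For the Neumann problem, Mourgoglou \cite{Mo} recently showed that large norms fail already for real matrices. We do not treat large norms when only the last rows are real.

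\subsection{Plan of the article}

Section \ref{Sprel} collects known tools. In Section \ref{SG} we build an approximate solution $G$ of the transposed equation, of size $|t|$. Replacing $|t|$ by a function adapted to the operator is an idea used in \cite{Fe}. In Section \ref{Sloc} we estimate the distance from solutions to the multiples of $G$. Such quantities were studied for real coefficients by David, Li and Mayboroda \cite{DLM}, and Bortz, Toro and Zhao \cite{BTZ} used them to control Poisson kernels. Section \ref{Sglob} turns the local bounds into a global bound for the transposed operator. Existence and uniqueness then follow by duality, in Sections \ref{Sex} and \ref{Suniq}. For $q>2$ we also use the extrapolation method of \cite{Sh2,DP3}. Theorems \ref{Sharp} and \ref{Large} are proved in Sections \ref{Ssharp} and \ref{Slarge}.

\section{The $p$-ellipticity and other preliminaries}\label{Sprel}

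Until the end of Section \ref{Suniq}, implicit constants depend only on $n,M,p,q$. We write $\cL^T$ for the operator with matrix $\cA^T$, $\cM$ for the uncentered maximal function on $\R^d$, and
\[ \|F\|_{x,\rho}=\Big(\fint_{T(x,\rho)}|F|^2dm\Big)^{1/2}. \]
All our hypotheses are invariant under dilations and under translations in $x$.

For $\xi=\alpha+i\beta$ with $\alpha,\beta$ real, set
\[ Q_p(\cA;\xi)=\Re\big[\cA\xi\cdot((p-1)\alpha-i\beta)\big]=\tfrac p2\Re(\cA\xi\cdot\bar\xi)+\tfrac{p-2}2\Re(\cA\xi\cdot\xi). \]
Then \eqref{pell} is equivalent to $Q_p(\cA;\xi)\ge\frac p{2M}|\xi|^2$ for all $\xi$. Since
\[ Q_p(\cA^T;\alpha+i\beta)=Q_p\big(\cA;(p-1)^{-1/2}\beta+i(p-1)^{1/2}\alpha\big), \]
the transpose of a $p$-elliptic matrix is $p$-elliptic. By \eqref{pell}, the condition is open in $p$. Taking $\xi=\bar w\nabla w/|w|$ gives
\begin{equation}\label{pform}
\Re\big[\cA\nabla w\cdot\nabla(|w|^{p-2}\bar w)\big]\gtrsim|w|^{p-2}|\nabla w|^2 .
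\end{equation}

Let $W_0$ be the completion of $C_0^\infty(\Omega)$ for the norm $\|\nabla\cdot\|_{L^2(m)}$. It consists of the functions with finite energy and zero trace \cite{DFM1}. A \emph{null solution} in $T=T(x,\rho)$ is a solution in $T$ with finite energy and zero trace on $B(x,\rho)$. Hardy's inequality in $r$ gives
\begin{equation}\label{hardy}
\int_T|z|^2|t|^{-2}dm\lesssim\int_T|\nabla z|^2dm\qquad\text{if $z$ has zero trace.}
\end{equation}
For $k=1,2$ we also have the one-dimensional inequality
\begin{equation}\label{hardy2}
\int_0^\rho|U|^kdr\lesssim\int_0^\rho r^k|U'|^kdr+\int_{\rho/2}^\rho|U|^kdr .
\end{equation}
Together with the Poincar\'e inequality on $W(x,\rho)$, it yields
\begin{equation}\label{HP}
\int_T|u-u_{x,\rho}|^kdm\lesssim\int_T|t|^k|\nabla u|^kdm .
\end{equation}

We use three estimates, which hold for both $\cL$ and $\cL^T$. If $z$ has finite energy and zero trace in $T(x,2\rho)$, and $\int(\cA\nabla z-F)\cdot\nabla\varphi\,dm=0$ for all test functions there, then Caccioppoli's inequality reads
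\begin{equation}\label{cacc}
\|\nabla z\|_{x,\rho}\lesssim\rho^{-1}\|z\|_{x,2\rho}+\|F\|_{x,2\rho}.
\end{equation}
If $z$ is a null solution in $T(x,2\rho)$, then Meyers' estimate holds for some $\eps_0>0$:
\begin{equation}\label{meyers}
\fint_{T(x,\rho)}|\nabla z|^{2+\eps_0}dm\lesssim\|\nabla z\|_{x,2\rho}^{2+\eps_0}.
\end{equation}
See \cite[Section 2]{DLM}; the proof, by the Caccioppoli and Sobolev inequalities and Gehring's lemma, does not use that $\cA$ is real. If in addition $\cA$ is $p$-elliptic, then
\begin{equation}\label{moser}
\fint_{T(x,\rho)}\big(\rho^2|z|^{p-2}|\nabla z|^2+|z|^p\big)dm\lesssim\|z\|_{x,2\rho}^p .
\end{equation}
This follows by covering from \cite[Lemmas 3.1 and 3.4]{FMZ} and their versions in co-dimension 1 in \cite[Section 1.5]{FMZ}, whose proofs use the equation only locally.

Set $\cT F(x)=(\int_{|y-x|<|t|}|F|^2|t|^{-d-1}dm)^{1/2}$, so that $Su=\cT(|t|\nabla u)$. After an integration in $\theta$, the theory of tent spaces \cite{CMS} gives the following facts for $1<s<\infty$. The norms $\|\cT F\|_s$ defined with different apertures are equivalent,
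\begin{equation}\label{tent1}
\int|f||F|\frac{dm}{|t|}\lesssim\kappa^{1/2}\|\cT F\|_1\qquad\text{for }f\in CM(\kappa),
\end{equation}
and
\begin{equation}\label{tent2}
\|Su\|_{s'}\lesssim\sup\Big\{\Big|\int F\cdot\nabla u\,dm\Big|:\ F\in L^2_c(\Omega),\ \|\cT F\|_s\le1\Big\}.
\end{equation}
Here $L^2_c(\Omega)$ denotes the $L^2$ vector fields with compact support in $\Omega$.

Finally, let $u^*(x,\rho)$ be the $L^2$ average of $u$ on $\{|y-x|<a\rho,\ \rho/a<|t|<a\rho\}$, for a fixed $a\ge4$. This set is a finite union of pieces, each of which lies in $W(x',\rho')$ for some $\rho'\approx\rho$ and all $x'$ in a ball of radius $\approx\rho$. Hence
\begin{equation}\label{ustar}
u^*(x,\rho)\le C_a\fint_{B(x,C_a\rho)}\wt Nu\le C_a\cM(\wt Nu)(x).
\end{equation}
If $z\in W_0$, then $\int_{\R^d}\int_0^\infty z^*(x,\rho)^2\rho^{-2}d\rho\,dx<\infty$ for every $a$, by \eqref{hardy}. Therefore
\begin{equation}\label{W0lim}
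z^*(x,\rho)\to0\quad\text{as }\rho\to0,\ \text{for a.e. }x .
\end{equation}

\section{A distance adapted to the operator}\label{SG}

Let $\mathfrak B$ be the compact convex set of constant $(n-d)\times(n-d)$ matrices that are elliptic with constant $M$, and real if $d<n-1$. For a function of $t$ alone, $[h]_\rho$ denotes its $L^2(dr\,d\theta)$ average on $\{|t|<\rho\}$.

\begin{lem}\label{gB}
For $B\in\mathfrak B$ there is a function $g_B(t)=r\phi_B(\theta)$ with the following properties. The map $B\mapsto\phi_B\in C^2$ is smooth, $|\phi_B|\approx1$, and $\phi_B>0$ if $B$ is real. The field $\Xi_B=B^T\nabla g_B$, which depends only on $\theta$, satisfies
\begin{equation}\label{XiB}
\int\Xi_B\cdot\theta\,d\theta=1,\qquad\int\Xi_B\cdot\nabla_\theta\psi\,d\theta=0\quad\text{for all smooth }\psi .
\end{equation}
Moreover, there is $\beta_0>0$ such that every solution of $\Div_t(B^T\nabla h)=0$ in $\{0<|t|<\rho\}$ with finite energy and zero trace at $0$ satisfies
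\begin{equation}\label{transv}
\min_{\lambda\in\C}[\nabla(h-\lambda g_B)]_{\tau\rho}\lesssim\tau^{\beta_0}\min_{\lambda\in\C}[\nabla(h-\lambda g_B)]_\rho,\qquad0<\tau<1.
\end{equation}
\end{lem}

\begin{proof}
If $d=n-1$, take $g_B=t/B$; then $h$ is a multiple of $g_B$. Assume that $d<n-1$.

The second condition in \eqref{XiB} is an elliptic equation $P_B\phi=0$ on the sphere, with smooth real coefficients. The adjoint of $P_B$ has no term of order zero, so its kernel consists of the constants, by the strong maximum principle. By the Fredholm and Krein--Rutman theorems, the kernel of $P_B$ is spanned by a positive function $\phi$. The map $\phi\mapsto(P_B\phi,\int\phi)$ is then an isomorphism from $C^{2,1/2}$ onto $\{f\in C^{1/2}:\int f=0\}\times\R$. It is affine in $B$, so the solution with $\int\phi=1$ depends smoothly on $B$. With $g=r\phi$ and $\psi=\log\phi$ we get
\[ \int B^T\nabla g\cdot\theta\,d\theta=\int B^T\nabla g\cdot\nabla g\,\frac{d\theta}\phi>0, \]
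so we can normalize $\phi$ as in \eqref{XiB}. The bounds are uniform by compactness.

By \eqref{XiB}, $g_B$ solves the same equation as $h$. So for \eqref{transv} it is enough to bound the left-hand side by $\tau^{\beta_0}$ when $h$ is real, $\rho=1$ and $[\nabla h]_1=1$. Interior estimates give $|h|\lesssim g_B$ on $\{|t|=1/2\}$, and the weak maximum principle extends this to $\{|t|<1/2\}$. Let $a_-$ and $a_+$ be the infimum and the supremum of $h/g_B$ on $\{|t|<r\}$. By Harnack's inequality, one of the non-negative solutions $h-a_-g_B$ and $a_+g_B-h$ is at least $c(a_+-a_-)g_B$ on the sphere $\{|t|=r/2\}$, and therefore inside it. Thus the oscillation of $h/g_B$ on $\{|t|<r\}$ is $O(r^{\beta_0})$. Caccioppoli's inequality concludes the proof.
\end{proof}

The next result needs no smallness. In it, the bound $M$ in the definition of $CM$ is replaced by a constant $C(n,M)$.

\begin{prop}\label{PG}
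Assume $(\cH_\kappa)$, with $\cB_4$ real if $d<n-1$. There are a Lipschitz function $G$ with $|G|\approx|t|$ and a bounded vector field $\Xi$ such that
\begin{equation}\label{Gid}
\cE:=\cA^T\nabla G-\Xi\in CM(C\kappa),\qquad\int_\Omega\Xi\cdot\nabla\varphi\,dm=-\int_{\R^d}\varphi(x,0)\,dx\quad\text{for }\varphi\in C_0^\infty(\R^n).
\end{equation}
If $\cB_3,\cB_3',\cB_4$ are real, then $\Xi$ is real and $G>0$. Finally, if $B=(\cB_4)_{x,\rho}$, then
\begin{equation}\label{GgB}
\|\cB_4-B\|_{x,\rho}+\|\nabla(G-g_B)\|_{x,\rho}\lesssim\kappa^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Write $f\equiv f'$ when $f-f'\in CM(C\kappa)$. Let $B_3(x,r)$ and $B_4(x,r)$ be the averages of $\cB_3$ and $\cB_4$ in $\theta$. Then $B_4\in\mathfrak B$ and $r\nabla B_j\equiv0$. The Poincar\'e inequality on the sphere gives $\cB_j\equiv B_j$. Set
\[ G(x,t)=r\,\phi_{B_4(x,r)}(\theta). \]
Let $Y$ be the field $\nabla g_B(\theta)$ evaluated at $B=B_4(x,r)$, and let $b=B_3^TY$. Then $\nabla G\equiv(0,Y)$, and so
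\[ \cA^T\nabla G\equiv\big(b+(\cB_3')^T\nabla_tG,\ \Xi_{B_4}\big). \]
Let $k_B$ be the solution with mean zero of $\Delta_\theta k_B=\Xi_B\cdot\theta-1$ (and $k_B=0$ if $d=n-1$). We take $\Xi=\Xi^1+\Xi^2+\Xi^3$, where
\begin{gather*}
\Xi^1=\big(\dr_r(rb),\ -r(\div_xb)\,\theta\big),\qquad
\Xi^2=\Big(\Div_t(G\cB_3'),\ -\sum_{j\le d}\dr_{x_j}(G\cB_3'e_j)\Big),\\
\Xi^3=\big(0,\ \Xi_{B_4}-r\dr_r\nabla_\theta k_{B_4}\big).
\end{gather*}
By the hypotheses, $\Xi^1\equiv(b,0)$, $\Xi^2\equiv((\cB_3')^T\nabla_tG,0)$ and $\Xi^3\equiv(0,\Xi_{B_4})$. This proves the first half of \eqref{Gid}.

An integration by parts shows that $\int\Xi^j\cdot\nabla\varphi\,dm=0$ for $j=1,2$. Indeed, the mixed derivatives of $\varphi$ cancel, and there is no boundary term because $rb$ and $G$ are $O(r)$. By \eqref{XiB},
\[ \int\Xi^3\cdot\nabla\varphi\,d\theta=\dr_r\int(1+\Delta_\theta k_{B_4})\,\varphi\,d\theta, \]
and the last integral tends to $\varphi(x,0)$ as $r\to0$. This completes the proof of \eqref{Gid}. The bound \eqref{GgB} follows from \eqref{HP} and from $|\nabla(G-g_B)|\lesssim|B_4-B|+r|\nabla B_4|$.
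\end{proof}

By density, $\int\Xi\cdot\nabla\varphi\,dm=0$ for every $\varphi\in W_0$ with bounded support. Note also that $\|\cE\|_{x,\rho}\lesssim\kappa^{1/2}$, and that $\|\nabla G\|_{x,\rho}\approx1$ by \eqref{hardy}.

\section{The local estimates}\label{Sloc}

In Sections \ref{Sloc}--\ref{Suniq}, the hypotheses of Theorem \ref{Main} are in force and $\kappa\le1$. Define the \emph{excess} of a function $z$ by
\[ E_z(x,\rho)=\min_{\lambda\in\C}\|\nabla(z-\lambda G)\|_{x,\rho}. \]

\begin{prop}\label{Ploc}
There are $P>\max(2,q')$, $\wt q>\max(2,q)$, $\beta>0$ and $C_0$, depending only on $n,M,p,q$, such that the following holds for each integer $J\ge1$, provided $\kappa$ is small enough depending also on $J$.
\begin{enumerate}[(i)]
\item If $z$ is a null solution of $\cL^T$ in $T(x_0,16\rho)$, then
\[ \sum_{j=1}^J\fint_{B(x_0,\rho)}E_z(x,2^{-j}\rho)^Pdx\le C_0\|\nabla z\|_{x_0,16\rho}^P . \]
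\item If $u$ is a null solution of $\cL$ in $T(x_0,16\rho)$, then for $0<r\le2\rho$,
\[ \Big(\fint_{B(x_0,\rho)}\|u\|_{x,r}^{\wt q}\,dx\Big)^{1/\wt q}\le C_0\,(r/\rho)^\beta\|u\|_{x_0,16\rho}. \]
\end{enumerate}
\end{prop}

It is essential that $C_0$ does not depend on $J$. In both proofs we take $x_0=0$, $\rho=1$, $\|\nabla z\|_{0,16}=1$ and $\|u\|_{0,16}=1$.

\subsection{Proof in case (a)}

Choose $p<P<P_1$ such that $\cA$ and $\cA^T$ are $P_1$-elliptic. Let $\Phi(w)=|w|^{P/2-1}w$. Then $|\nabla\Phi(w)|^2\approx|w|^{P-2}|\nabla w|^2$ and $|w-w'|^P\lesssim|\Phi(w)-\Phi(w')|^2$. By \eqref{hardy} and \eqref{moser},
\begin{equation}\label{zP}
\int_{T(0,4)}\big(|z|^{P-2}|\nabla z|^2+|z|^{P_1}\big)dm\lesssim1 .
\end{equation}

\step{Step 1: an energy estimate for the quotient $z/G$.}
For $0<\delta<1$, set $H=G+\delta$ and $w=z/H$. Let $\psi=\psi_0(|x|)\psi_0(r)$, where $0\le\psi_0\le1$ is smooth, equal to $1$ on $[0,2]$, and equal to $0$ on $[3,\infty)$. Set $\chi=\psi^{P+1}$ and
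\[ I=\int\chi H|w|^{P-2}|\nabla w|^2dm, \]
which is finite by \eqref{zP}. We claim that
\begin{equation}\label{Ibound}
I\lesssim1+\delta^{-P-1}\kappa^{1-P/P_1}.
\end{equation}

We test the equation with $\varphi=\chi|w|^{P-2}\bar w$. This is legitimate, because $\chi H^{1-P}\min(|z|,k)^{P-2}\bar z$ lies in $W_0$, and \eqref{zP} allows us to let $k\to\infty$. We get
\[ \Re\int\big(H\cA^T\nabla w+w\Xi+w\cE\big)\cdot\nabla\varphi\,dm=0 . \]
A direct computation gives
\[ \Re(w\nabla\varphi)=(1-1/P)\nabla(\chi|w|^P)+P^{-1}|w|^P\nabla\chi . \]
The field $\Xi$ is real, and $\int\Xi\cdot\nabla(\chi|w|^P)\,dm=0$ by a similar truncation. Hence the contribution of $\Xi$ is $P^{-1}\int|w|^P\Xi\cdot\nabla\chi\,dm$. By \eqref{pform} and Young's inequality,
\[ I\lesssim\int|w|^P(H\psi^{P-1}+\psi^P)\,dm+\int\chi|\cE|^2|w|^PH^{-1}dm . \]
Since $\cE$ is bounded, H\"older's inequality and \eqref{zP} bound the last integral by $C\delta^{-P-1}\kappa^{1-P/P_1}$.

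For the other integral, let $0<\eps<1$ and recall that $H\ge cr$. Distinguishing the cases $H\ge c\eps\psi$ and $H<c\eps\psi$, we find
\[ |w|^P(H\psi^{P-1}+\psi^P)\le C_\eps|z|^P+C\psi^P|w|^P\mathbf 1_{\{r<\eps\psi\}}\qquad\text{on }T(0,3). \]
Now apply \eqref{hardy2} to $\Phi(w)$ on the interval $0<r<2\eps\psi_0(|x|)$, where $\psi$ does not depend on $r$. This gives
\[ \int\psi^P|w|^P\mathbf 1_{\{r<\eps\psi\}}\,dm\le C\eps I+C_\eps\int_{T(0,3)}|z|^Pdm . \]
The claim \eqref{Ibound} follows if $\eps$ is small.

\step{Step 2: proof of (i).}
Let $\delta\le2^{-J}$, $x\in B(0,1)$, and $\tau=2^{-j}$ with $1\le j\le J$. Define $\lambda=\lambda(x,\tau)$ by $\Phi(\lambda)=(\Phi(w))_{x,2\tau}$. By \eqref{zP}, $|\lambda|\le C_J$. The function $z-\lambda G=H(w-\lambda)+\lambda\delta$ solves the transposed equation with datum $F=-\lambda\cE$. So \eqref{cacc} gives
\[ E_z(x,\tau)\le C\|w-\lambda\|_{x,2\tau}+C_J(\delta+\kappa^{1/2}). \]
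By \eqref{HP},
\[ \int_{B(0,1)}\|w-\lambda\|_{x,2\tau}^P\,dx\lesssim\int_{B(0,1)}\|\Phi(w)-\Phi(\lambda)\|^2_{x,2\tau}\,dx\lesssim\frac1\tau\int_{T(0,2)\cap\{r<2\tau\}}r^2|\nabla\Phi(w)|^2dm . \]
The sum over $j$ of the right-hand sides is at most $CI$, with $C$ independent of $J$. We choose $\delta$ small depending on $J$, and then $\kappa$ small. Part (i) follows from \eqref{Ibound}.

\step{Step 3: proof of (ii).}
By \eqref{moser} and by \eqref{hardy} applied to $\Phi(u)$, we have $\int_{T(0,4)}|u|^P|t|^{-2}dm\lesssim1$. Hence
\[ \int_{B(0,1)}\|u\|_{x,r}^P\,dx\lesssim r\qquad\text{and}\qquad\sup_{x\in B(0,1)}\|u\|_{x,r}^P\lesssim r^{1-d}. \]
Choose $\max(q,P)<\wt q<Pd/(d-1)$. Then $\int_{B(0,1)}\|u\|_{x,r}^{\wt q}\,dx\lesssim r^{d-(d-1)\wt q/P}$, and the exponent is positive. \qed

\subsection{Proof in case (b)}

We compare $\cL$ with operators whose coefficients do not depend on $x$.

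\begin{lem}\label{model}
Let $A(t)$ be elliptic with constant $CM$, independent of $x$, and with constant lower right block $B^T$, where $B\in\mathfrak B$. There is $\beta_1>0$ with the following property. If $z$ is a null solution for $A$ in $T(0,1)$ with $\|\nabla z\|_{0,1}=1$, and if $r\le1$, then $\|\nabla(z-\lambda g_B)\|_{0,r}\lesssim r^{\beta_1}$ for some $\lambda$ with $|\lambda|\lesssim1$.
\end{lem}

\begin{proof}
We may assume that $r\le1/2$. By difference quotients and \eqref{cacc}, all the derivatives $\nabla_x^kz$ are null solutions in $T(0,3/4)$, with energy at most $C_k$. The Sobolev embedding in $x$ and \eqref{hardy} then give, for $|x|\le1/2$ and $k\le2$,
\[ [\nabla_t\nabla_x^kz(x,\cdot)]_r\lesssim r^{-1/2},\qquad[\nabla_x^kz(x,\cdot)]_r\lesssim r^{1/2}. \]
So $h=z(0,\cdot)$ satisfies $\|\nabla(z-h)\|_{0,r}\lesssim r^{1/2}$. If $A_1,A_2,A_3$ are the other blocks of $A$, then
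\[ -\Div_t(B^T\nabla h)=\Div_t(A_3\nabla_xz)+\div_x(A_1\nabla_xz+A_2\nabla_tz)\qquad\text{at }x=0 . \]
Let $h_r$ solve the homogeneous equation in $\{0<|t|<r\}$ with the boundary values of $h$. The energy estimate and \eqref{hardy} give $[\nabla(h-h_r)]_r\lesssim r^{1/2}+r\cdot r^{-1/2}$. By \eqref{transv}, the function $\omega(r)=\min_\lambda[\nabla(h-\lambda g_B)]_r$ satisfies
\[ \omega(\tau r)\le C\tau^{\beta_0}\omega(r)+C_\tau r^{1/2}. \]
An iteration yields $\omega(r)\lesssim r^{\beta_1}$ for any fixed $0<\beta_1<\min(\beta_0,1/2)$. The minimizers at the scales $r$ and $r/2$ differ by $O(r^{\beta_1})$, so they are bounded.
\end{proof}

Fix $x\in B(0,1)$ and let $B=(\cB_4)_{x,1}$. Consider the matrix $\fint_{B(x,1)}\cA(y,t)\,dy$. Where its lower right block is within $1/(2M)$ of $B$, replace that block by $B$. Elsewhere, replace the whole matrix by $\diag(I,B)$. The result $\cA_0(t)$ is elliptic, and $\|\cA-\cA_0\|_{x,1}\lesssim\kappa^{1/2}$ by $(\mathcal O_\kappa)$, \eqref{GgB} and Chebyshev's inequality.

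Let $z_0$ be the solution for $\cA_0^T$ in $T(x,1/2)$ with the boundary values of $z$. By \eqref{meyers}, there is $\sigma\in(0,1/2)$ such that
\[ \|\nabla(z-z_0)\|_{x,1/2}\lesssim\|(\cA-\cA_0)^T\nabla z\|_{x,1/2}\lesssim\kappa^\sigma\|\nabla z\|_{x,1}. \]
Lemma \ref{model} now gives, for each $r\le1/2$, a number $\lambda$ with $|\lambda|\lesssim\|\nabla z\|_{x,1}$ and
\begin{equation}\label{comp}
\|\nabla(z-\lambda g_B)\|_{x,r}\lesssim\big(r^{\beta_1}+r^{-(d+1)/2}\kappa^\sigma\big)\|\nabla z\|_{x,1}.
\end{equation}
By \eqref{GgB}, $E_z(x,r)$ satisfies the same bound. This proves (i) for any fixed $P$.

The proof of \eqref{comp} also applies to $u$, with $g_{B^T}$ in place of $g_B$, and at every scale $r\le2$. It gives
\[ \|\nabla u\|_{x,\tau r}\le C\big(1+\tau^{-(d+1)/2}\kappa^\sigma\big)\|\nabla u\|_{x,r}\le\tau^{-1/2}\|\nabla u\|_{x,r} \]
if we choose $\tau$, and then $\kappa$, small. By iteration, \eqref{hardy} and \eqref{cacc}, we get $\|u\|_{x,r}\lesssim r\|\nabla u\|_{x,r}\lesssim r^{1/2}$. This proves (ii) for any $\wt q$. \qed

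\section{From local estimates to global ones}\label{Sglob}

From now on $s=\max(2,q')$, so that $2\le s<P$ and $s'=\min(2,q)$. Given $F\in L^2_c(\Omega)$, let $v\in W_0$ be the Lax--Milgram solution of
\begin{equation}\label{defv}
\int(F-\cA^T\nabla v)\cdot\nabla\varphi\,dm=0\qquad\text{for }\varphi\in W_0 .
\end{equation}
For $\varphi\in C_0^\infty(\R^n)$, the integral in \eqref{defv} depends only on $\varphi(\cdot,0)$. We denote it by $\langle\nu,\varphi(\cdot,0)\rangle$; this defines a distribution $\nu$ on $\R^d$. For $\eps\ge0$, set $N_\eps(x)=\sup_{\rho>\eps}\|\nabla v\|_{x,\rho}$.

\begin{prop}\label{Pglob}
If $\kappa$ is small enough, then $\|N_0\|_s+\|\nu\|_s\lesssim\|\cT F\|_s$.
\end{prop}

\begin{proof}
Fix $\eps>0$. For a function $a(x,\rho)$, write
\[ \langle\!\langle a\rangle\!\rangle=\Big\|\Big(\int_\eps^\infty a(\cdot,\rho)^2\frac{d\rho}\rho\Big)^{1/2}\Big\|_s . \]
Let $\lambda(x,\rho)$ be the minimizer in the definition of $E_v(x,\rho)$, so that $|\lambda(x,\rho)|\lesssim\|\nabla v\|_{x,\rho}$. Set
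\[ e(x,\rho)=\|\nabla v\|_{x,\rho}\|\cE\|_{x,\rho}+\|F\|_{x,\rho}. \]
Each of the functions $a=E_v$, $e$, $\|\nabla v\|_{x,\rho}$ satisfies $a(x,\rho)\lesssim a(x,\rho')$ for $\rho\le\rho'\le2\rho$. Therefore
\begin{equation}\label{supsq}
\big\|\sup_{\rho>\eps}a(\cdot,\rho)\big\|_s\lesssim\langle\!\langle a\rangle\!\rangle .
\end{equation}
Since $\nabla v\in L^2(m)$, the function $x\mapsto\int_\eps^\infty\|\nabla v\|_{x,\rho}^2\,d\rho/\rho$ lies in $L^1\cap L^\infty$. As $s\ge2$, both $\langle\!\langle E_v\rangle\!\rangle$ and $\|N_\eps\|_s$ are finite. Below, $\omega\ge0$ is any function of norm $1$ in $L^{(s/2)'}(\R^d)$.

\step{Step 1: the error term.} We claim that
\begin{equation}\label{G1}
\langle\!\langle e\rangle\!\rangle\lesssim\kappa^{1/2}\|N_\eps\|_s+\|\cT F\|_s .
\end{equation}
By Fubini's theorem,
\[ \int_{\R^d}\int_0^\infty\|F\|_{x,\rho}^2\frac{d\rho}\rho\,\omega\,dx\lesssim\int|F(y,t)|^2\inf_{B(y,|t|)}\cM\omega\,\frac{dm}{|t|}\lesssim\int(\cT F)^2\cM\omega\,dx . \]
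Again by Fubini's theorem, $\|\cE\|_{y,2\rho}^2\,dy\,d\rho/\rho$ is a Carleson measure on $\R^{d+1}_+$ with norm $O(\kappa)$. Since $T(x,\rho)\subset T(y,2\rho)\subset T(x,3\rho)$ when $|x-y|<\rho$, Carleson's inequality gives
\begin{align*}
\int_{\R^d}\int_\eps^\infty\|\nabla v\|_{x,\rho}^2\|\cE\|_{x,\rho}^2\frac{d\rho}\rho\,\omega\,dx
&\lesssim\int_{\R^d}\int_\eps^\infty\|\nabla v\|_{y,2\rho}^2\Big(\fint_{B(y,\rho)}\omega\Big)\|\cE\|_{y,2\rho}^2\frac{d\rho}\rho\,dy\\
&\lesssim\kappa\int N_\eps^2\,\cM\omega\,dx .
\end{align*}
As $\cM$ is bounded on $L^{(s/2)'}$, \eqref{G1} follows.

\step{Step 2: the excess.} We claim that
\begin{equation}\label{G2}
\langle\!\langle E_v\rangle\!\rangle\lesssim\langle\!\langle e\rangle\!\rangle .
\end{equation}
In $T(y,\rho)$, the function $v-\lambda(y,\rho)G$ solves the transposed equation with datum $F-\lambda(y,\rho)\cE$. By the Lax--Milgram theorem in $T(y,\rho)$, it can be written as $z+z_1$, where $z$ is a null solution and $\|\nabla z_1\|_{y,\rho}\lesssim e(y,\rho)$. In particular $\|\nabla z\|_{y,\rho}\lesssim(E_v+e)(y,\rho)$. Set
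\[ X_\rho(x)=\frac1J\sum_{j=1}^JE_v(x,2^{-j-4}\rho)^2 . \]
Proposition \ref{Ploc}(i) and Jensen's inequality yield
\[ \Big(\fint_{B(y,\rho/16)}X_\rho^{P/2}\Big)^{2/P}\le CJ^{-2/P}E_v(y,\rho)^2+C_J\,e(y,\rho)^2, \]
where $C$ is independent of $J$. Let $k=(P/2)'$ and $\wt\omega=(\cM(\omega^k))^{1/k}$. By H\"older's inequality,
\[ \int X_\rho\,\omega\,dx=\int\fint_{B(y,\rho/16)}X_\rho\,\omega\,dx\,dy\le\int\big(CJ^{-2/P}E_v(y,\rho)^2+C_J\,e(y,\rho)^2\big)\wt\omega(y)\,dy . \]
We integrate over $\rho>\eps$ against $d\rho/\rho$. A change of variable shows that $\int_\eps^\infty X_\rho(x)\,d\rho/\rho\ge\int_\eps^\infty E_v(x,\rho)^2d\rho/\rho$. Also $\|\wt\omega\|_{(s/2)'}\lesssim1$, because $k<(s/2)'$. Hence
\[ \langle\!\langle E_v\rangle\!\rangle^2\le CJ^{-2/P}\langle\!\langle E_v\rangle\!\rangle^2+C_J\langle\!\langle e\rangle\!\rangle^2 . \]
We fix $J$ so that $CJ^{-2/P}\le1/2$, and \eqref{G2} follows.

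\step{Step 3: the slopes.}
Let $\psi\in C_0^\infty(B(x,\rho))$ satisfy $|\nabla\psi|\lesssim\rho^{-d-1}$. Extend it to $T(x,\rho)$ with a cut-off in $t$, and write $\cA^T\nabla v=\cA^T\nabla(v-\lambda G)+\lambda\cE+\lambda\Xi$. By \eqref{Gid},
\begin{equation}\label{flux}
\Big|\langle\nu,\psi\rangle-\lambda(x,\rho)\int\psi\Big|\lesssim(E_v+e)(x,\rho).
\end{equation}
Fix an even $\eta\in C_0^\infty(B(0,1/3))$ with integral $1$. Let $\mathsf P_\rho$ and $\mathsf Q_\rho$ be the convolutions with the $L^1$-normalized dilates of $\eta$ and of $x\eta(x)$. The kernel of $\mathsf Q_\rho$ has mean zero, and $\rho\dr_\rho\mathsf P_\rho=-\mathsf Q_\rho\cdot\rho\nabla$. By \eqref{flux}, $|\rho\nabla\mathsf P_\rho\nu|\lesssim(E_v+e)(\cdot,\rho)$, and $\mathsf P_\rho^2\nu\to0$ uniformly as $\rho\to\infty$. Therefore
\[ \mathsf P_\eps^2\nu=2\int_\eps^\infty\mathsf Q_\rho\cdot(\rho\nabla\mathsf P_\rho\nu)\frac{d\rho}\rho . \]
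By duality and the Littlewood--Paley inequality in $L^{s'}$,
\begin{equation}\label{G3}
\|\mathsf P_\eps^2\nu\|_s\lesssim\langle\!\langle E_v+e\rangle\!\rangle .
\end{equation}
For $\rho>\eps$, we can apply \eqref{flux} to the kernel of $\mathsf P_\rho\mathsf P_\eps^2$. We obtain
\[ \|\nabla v\|_{x,\rho}\lesssim|\lambda(x,\rho)|+E_v(x,\rho)\lesssim\cM(\mathsf P_\eps^2\nu)(x)+(E_v+e)(x,\rho). \]

\step{Step 4: conclusion.}
By the last bound and \eqref{supsq}, \eqref{G1}, \eqref{G2}, \eqref{G3},
\[ \|N_\eps\|_s+\|\mathsf P_\eps^2\nu\|_s\lesssim\kappa^{1/2}\|N_\eps\|_s+\|\cT F\|_s, \]
uniformly in $\eps$. We take $\kappa$ small, absorb the finite quantity $\|N_\eps\|_s$, and let $\eps\to0$.
\end{proof}

\section{Existence of solutions}\label{Sex}

Let $g\in C_0^\infty(\R^d)$, let $\wt g\in C_0^\infty(\R^n)$ be an extension of $g$, and let $u=u_g\in\wt g+W_0$ be the Lax--Milgram solution.

\step{Step 1: the square function.}
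For $F$ and $v$ as in \eqref{defv}, we have $\int\cA\nabla u\cdot\nabla v\,dm=0$. So
\[ \int F\cdot\nabla u\,dm=\int(F-\cA^T\nabla v)\cdot\nabla\wt g\,dm=\langle\nu,g\rangle . \]
Proposition \ref{Pglob} and \eqref{tent2} give $\|Su\|_{s'}\lesssim\|g\|_{s'}$.

\step{Step 2: the maximal function.}
Let $T=T(x,\rho)$. Take a smooth $\psi$ with compact support in $\{|y-x|<\rho,\ |t|<\rho\}$, such that $|\nabla\psi|\lesssim\rho^{-d-1}$ and $\int\psi(y,0)\,dy=1$. Apply \eqref{Gid} to $(u-u_{x,\rho})\psi$, and test the equation with $G\psi\in W_0$. This gives
\[ u_{x,\rho}-\int g\,\psi(\cdot,0)=\int\big[(u-u_{x,\rho})\,\Xi\cdot\nabla\psi-G\cA\nabla u\cdot\nabla\psi-\psi\,\cE\cdot\nabla u\big]dm . \]
By \eqref{HP} and then \eqref{tent1}, the right-hand side is bounded by
\[ C\rho^{-d}\int_T\Big(\frac{|t|}\rho+|\cE|\Big)|\nabla u|\,dm\lesssim\fint_{B(x,2\rho)}Su . \]
By the Poincar\'e inequality, the last quantity also controls the $L^2$ average of $u-u_{x,\rho}$ on $W(x,\rho)$. Thus $\wt Nu\lesssim\cM g+\cM(Su)$. Consequently the sublinear operator $\mathcal Ug=\wt Nu_g+Su_g$ extends boundedly to $L^{s'}$. This is the desired estimate if $q\le2$.

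\step{Step 3: the case $q>2$.}
We use the following theorem of Shen \cite[Theorem 3.1]{Sh1}. Let $\mathcal U$ be sublinear and bounded on $L^2(\R^d)$, and let $\wt q>2$. Suppose that
\begin{equation}\label{shen}
\Big(\fint_B|\mathcal Ug|^{\wt q}\Big)^{1/\wt q}\lesssim\Big(\fint_{32B}|\mathcal Ug|^2\Big)^{1/2}
\end{equation}
for all balls $B$ and all bounded $g$ with compact support outside $64B$. Then $\mathcal U$ is bounded on $L^q$ for $2<q<\wt q$.

By approximation in $L^2$, it is enough to check \eqref{shen} for $B=B(x_0,\rho)$ and $g\in C_0^\infty$ vanishing on $32B$. Then $u$ is a null solution in $T(x_0,16\rho)$. Let $x\in B$, and split the scales in $\mathcal Ug(x)$ at $\rho$.

By \eqref{cacc}, the scales below $\rho$ contribute at most $C\sum_{k\ge-1}\|u\|_{x,2^{-k}\rho}$. By Proposition \ref{Ploc}(ii), the $L^{\wt q}$ average of this sum on $B$ is at most $C\|u\|_{x_0,16\rho}$, and Fubini's theorem gives
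\begin{equation}\label{fub}
\|u\|_{x_0,16\rho}^2\lesssim\fint_{32B}(\wt Nu)^2 .
\end{equation}
For the other scales, note that if $\rho'\ge\rho$ and $|y-x|<\rho'$, then $|y-x'|<\rho'$ for a fixed proportion of the points $x'\in B(x,\rho)$. So these scales contribute at most $C(\fint_{2B}|\mathcal Ug|^2)^{1/2}$. This proves \eqref{shen}.

\step{Step 4: general data.}
We now have $\|\mathcal Ug\|_q\lesssim\|g\|_q$ for $g\in C_0^\infty$. For such $g$, the non-tangential convergence follows from \eqref{W0lim}. If $g_k\to g$ in $L^q$ with $g_k\in C_0^\infty$, then $u_{g_k}$ converges in $W^{1,2}_{loc}(\Omega)$ to a solution $u$, and $\|\wt N(u-u_{g_k})\|_q+\|S(u-u_{g_k})\|_q\to0$. By \eqref{ustar},
\[ \limsup_{\rho\to0}\,(u-g(x))^*(x,\rho)\le C_a\cM\big(\wt N(u-u_{g_k})\big)(x)+|g-g_k|(x)\qquad\text{a.e.} \]
The right-hand side tends to $0$ in $L^q$. This proves all of Theorem \ref{Main} except uniqueness.

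\section{Uniqueness in the Dirichlet problem}\label{Suniq}

Let $u$ be a solution with $\wt Nu\in L^q$ and $u_{x,\rho}\to0$ a.e. Let $\chi_R$ be a smooth cut-off function that equals $1$ on $T(0,R)$ and $0$ outside $T(0,2R)$, with $|\nabla\chi_R|\lesssim1/R$. Let $\eta_\eps(|t|)$ equal $0$ for $|t|\le\eps/2$ and $1$ for $|t|\ge\eps$, with $|\nabla\eta_\eps|\lesssim1/\eps$. Take $F$ and $v$ as in \eqref{defv}, and $\eps<R$ so small that $\eta_\eps=1$ near the support of $F$. We test the equation for $v$ with $\chi_R\eta_\eps u$ and the equation for $u$ with $\chi_R\eta_\eps v$. This gives
\[ \int F\cdot\nabla(\chi_Ru)\,dm=\int(u\cA^T\nabla v-v\cA\nabla u)\cdot\nabla(\chi_R\eta_\eps)\,dm . \]
Let $D=|u||\nabla v|+|v||\nabla u|$. By \eqref{hardy} and the interior Caccioppoli inequality, $\fint_{W(x,\tau)}D\,dm\lesssim u^*(x,\tau)N_0(x)$. Set $\Theta_R(\tau)=\|u^*(\cdot,\tau)\|_{L^{s'}(B(0,6R))}$. It is bounded in $\tau$, by \eqref{ustar}. Proposition \ref{Pglob} yields
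\begin{gather}
\Big|\int F\cdot\nabla(\chi_Ru)\,dm\Big|\lesssim\Theta_R(\eps)\|\cT F\|_s+\frac1R\int_{T(0,2R)}D\,dm,\label{U1}\\
\frac1R\int_{T(0,2R)}D\,dm\lesssim\|\cT F\|_s\fint_0^{4R}\Theta_R(\tau)\,d\tau.\label{U2}
\end{gather}

\step{Step 1: the boundary term vanishes.}
By \eqref{U1}, \eqref{U2} and \eqref{tent2}, $S(\chi_Ru)\in L^{s'}$ for every $R$, and the same holds for every aperture. By the Poincar\'e inequality, $(u-u_{x,\rho})^*(x,\rho)\to0$ a.e.\ as $\rho\to0$. Hence $u^*(x,\rho)\to0$ a.e., and $\Theta_R(\eps)\to0$ by dominated convergence. So we can drop the first term on the right of \eqref{U1}.

\step{Step 2: the case $q\le2$.}
Here $s'=q$. By \eqref{ustar} and dominated convergence, $\|u^*(\cdot,\tau)\|_q\to0$ as $\tau\to\infty$. So the right-hand side of \eqref{U2} tends to $0$ as $R\to\infty$. We get $\int F\cdot\nabla u\,dm=0$ for all $F$. Thus $u$ is constant, and therefore $u=0$.

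\step{Step 3: the case $q>2$.}
By \eqref{fub} and the interior Caccioppoli inequality, $u$ and $|t|\nabla u$ lie in $L^2(T(0,2R),m)$. So, by \eqref{hardy},
\[ \int_{T(0,2R)}D\,dm\le C(u,R)\|\nabla v\|_{L^2(m)}\lesssim C(u,R)\|F\|_{L^2(m)}. \]
By \eqref{U1}, $\chi_Ru$ has finite energy. Its trace is the a.e.\ limit of its Whitney averages, which is $0$. Thus $u$ is a null solution in every $T(0,R)$. For fixed $r$, Proposition \ref{Ploc}(ii) and \eqref{fub} give
\[ \int_{B(0,R)}\|u\|_{x,r}^{\wt q}\,dx\lesssim R^{d-d\wt q/q}\|\wt Nu\|_q^{\wt q}\longrightarrow0\qquad\text{as }R\to\infty . \]
Hence $u=0$, and Theorem \ref{Main} is proved. \qed

\section{Sharpness of the range}\label{Ssharp}

It is enough to construct the examples in the half-space. Indeed, let $A$ be a matrix on $\R^{d+1}_+$. Let $O=\diag(I_d,\theta)$, a real $n\times(d+1)$ matrix with orthonormal columns, and set
\begin{equation}\label{lift}
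\cA(x,t)=I+O\,(A(x,|t|)-I)\,O^T .
\end{equation}
This is the usual radial extension (see \cite{Fe}). It preserves $p$-ellipticity, and $u(x,|t|)$ is a solution for $\cA$ whenever $u$ is a solution for $A$. If the last row of $A$ is $(0,1)$, the last rows of $\cA$ are $(0\ \ I)$.

Both examples use the following observation. Real antisymmetric matrices do not contribute to $Q_p$. So, for $\ell\in\R$,
\begin{equation}\label{shear}
Q_p\Big(\begin{pmatrix}\ell^2&2\ell\\0&1\end{pmatrix};\xi\Big)=(p-1)(\Re Z)^2+(\Im Z)^2,\qquad Z=\ell\xi_1+\xi_2 .
\end{equation}

\subsection{Proof of Theorem \ref{Sharp} for $q<p'$}

Choose $1/p'<\gamma<1/q$. Then $(1-\gamma)/\gamma<1/(p-1)$, so there is $\beta>0$ with
\begin{equation}\label{beta}
\frac{4(1-\gamma)}\gamma<\beta^2<\frac4{p-1}.
\end{equation}

\step{Step 1: a matrix in the half-plane.}
Let $Y>0$, to be chosen. On $\R^2_+$ set $y=x/t$, $\ell=\max(-Y,\min(Y,y))$, $b=\beta\mathbf 1_{\{|y|<Y\}}$, and
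\[ A^0=\begin{pmatrix}1+\ell^2+ib\ell&2\ell+ib\\0&1\end{pmatrix}. \]
Write $\xi_1=X_1+iX_2$ and $\ell\xi_1+\xi_2=Z_1+iZ_2$. By \eqref{shear},
\[ Q_p(A^0;\xi)=(p-1)(X_1^2+Z_1^2)+X_2^2+Z_2^2+b\big(Z_1X_2-(p-1)Z_2X_1\big). \]
The second inequality in \eqref{beta} shows that $A^0$ is $p$-elliptic.

\step{Step 2: a solution of degree $-\gamma$.}
The function $\omega(x,t)=-\Im(x+it)^{-\gamma}/\sin(\gamma\pi/2)$ is harmonic and vanishes for $t=0$, $x>0$. It satisfies $\omega(0,t)=t^{-\gamma}$ and $\dr_x\omega(0,t)=-c_\gamma t^{-\gamma-1}$, where $c_\gamma=\gamma\cot(\gamma\pi/2)$. We look for a solution of the form
\[ u_0=t^{-\gamma}R(y)\quad\text{if }|y|\le Y,\qquad u_0=R(\pm Y)\,\omega(\pm x-Yt,t)\quad\text{if }\pm y\ge Y . \]
This function is continuous. For $\pm y>Y$ the operator is $(\dr_t\pm Y\dr_x)^2+\dr_x^2$, which annihilates $u_0$. For $|y|<Y$ we have $(\dr_t+y\dr_x)u_0=-\gamma u_0/t$, and so
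\[ A^0\nabla u_0=\dr_tu_0\,(y,1)+\big(\dr_xu_0-\gamma(y+ib)u_0/t,\ 0\big). \]
The same formula holds on the outer side of the rays $y=\pm Y$, with $b=0$. Thus the equation in the middle sector and the continuity of the flux across the two rays read
\begin{equation}\label{ode}
R''-i\beta\gamma R'-\gamma(1-\gamma)R=0,\qquad R'(\pm Y)=(i\beta\gamma\mp c_\gamma)R(\pm Y).
\end{equation}

By the first inequality in \eqref{beta}, the polynomial $K^2-\beta\gamma K+\gamma(1-\gamma)$ has two distinct real roots $K_1,K_2$. The solutions of the differential equation are the combinations of $e^{iK_1y}$ and $e^{iK_2y}$, so their moduli are periodic. Let $R_0$ be the solution with $R_0(0)=1$ and $R_0'(0)=i\beta\gamma-c_\gamma$. Choose $Y>0$ such that $|R_0|$ is maximal at $-Y$, and set $R(y)=R_0(y-Y)/R_0(-Y)$. The condition at $+Y$ holds. Moreover $R(0)=1$ and $R'(0)$ is purely imaginary, so $R(-y)=\overline{R(y)}$ by uniqueness for the differential equation. This gives the condition at $-Y$.

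Thus $u_0$ is a nonzero solution, homogeneous of degree $-\gamma$. Away from the origin, it is Lipschitz up to the boundary and vanishes there.

\step{Step 3: localization.}
In $\R^{d+1}_+$, write $x=(x_1,x'')$. Let $\chi=\chi_1(x_1,t)\chi_2(x'')$, where each factor is smooth, compactly supported, and equal to $1$ near the origin (there is no $\chi_2$ if $d=1$). In a large ball that contains the support of $\chi$, let $A$ act as $A^0$ in $(x_1,t)$ and as the identity in $x''$. Outside this ball, let $A=I$. For $\varphi\in C_0^\infty(\R^{d+1}_+)$,
\[ \int A\nabla(\chi u_0)\cdot\nabla\varphi=\int\chi_2\big(u_0A\nabla\chi_1\cdot\nabla\varphi-\varphi A\nabla u_0\cdot\nabla\chi_1\big)-\int\chi_1u_0\,\varphi\,\Delta\chi_2 . \]
Since $tu_0$ is locally bounded, \eqref{hardy} shows that this functional is bounded on $W_0$. So there is $z\in W_0$ such that $u=\chi u_0-z$ is a solution. It is not zero, because $\chi u_0/t\notin L^2$. By \eqref{W0lim}, its boundary values vanish a.e.

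The function $\wt N(\chi u_0)$ has bounded support and is $O(|x_1|^{-\gamma})$, so it lies in $L^q$. Outside a large ball $B^*$, the function $z$ is harmonic, has finite energy, and vanishes on the boundary. By odd reflection it is $O(|(x,t)|^{-d})$ there, so $\wt N(z\mathbf 1_{(2B^*)^c})\in L^q$. Finally, $\wt N(z\mathbf 1_{2B^*})$ has bounded support, and $\|\wt N(z\mathbf 1_{2B^*})\|_2^2\lesssim\int_{2B^*}|z|^2/t<\infty$. As $q<2$, we conclude that $\wt Nu\in L^q$. \qed

\subsection{Proof of Theorem \ref{Sharp} for $q>pd/(d-1)$}

Here $d\ge2$. As in the example of Frehse \cite{Fr}, which Mayboroda \cite{Ma} applied to boundary value problems, we prescribe a solution with an angular factor and then find the coefficients.

\step{Step 1: the solution.}
Choose $0<\gamma_0<d/q<\gamma_1<(d-1)/p$. Let $h(\varrho)=\varrho^{-\gamma_0}(1+\varrho)^{\gamma_0-\gamma_1}$ and $\gamma(\varrho)=-\varrho h'/h\in[\gamma_0,\gamma_1]$. Write $\varrho=|x|$ and $y=\varrho/t$. For a large $L$, set
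\[ u=\frac{x_1+ix_2}\varrho\,f,\qquad f=\begin{cases}y\,h(t)&\text{if }y\le1,\\ h(\varrho)&\text{if }1\le y\le L,\\ L\,h(\varrho)/y&\text{if }y\ge L.\end{cases} \]
Then $u$ is locally Lipschitz in $\R^{d+1}_+$ and tends to $0$ at every boundary point other than the origin. Also $\wt Nu(x)\lesssim h(|x|)\in L^q$.

\step{Step 2: the flux.}
Let $\mu=\varrho\dr_\varrho f/f$ and $\nu=t\dr_tf/f$. Their values, and the definition of a function $j$, are as follows:
\[ \begin{array}{c|c|c|c}
&\mu&\nu&j\\ \hline
y<1&1&-1-\gamma(t)&\nu+\Lambda y^{-2}\\
1<y<L&-\gamma(\varrho)&0&\Lambda/y\\
y>L&-1-\gamma(\varrho)&1&\big(1+\Lambda/L-\eps\log(y/L)\big)_+
\end{array} \]
Consider the field $\mathbf F=(j\,u\,x/t^2,\ \dr_tu)$. Since $j-\nu$ is continuous, its normal component is continuous across the cones $y=1$ and $y=L$. Away from them, $\div\mathbf F=Vu/t^2$, where
\[ V=\varrho\dr_\varrho j+(d+\mu)j+\nu^2-\nu+t\dr_t\nu . \]
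Set $U=j\mu+\nu^2$ and, for $p'\le\sigma\le p$, set $D_\sigma=V+(\sigma-1)U$. Let $c_0=\min(d-1-p\gamma_1,\ p'-1)>0$. In the three regions we have, respectively,
\begin{gather*}
D_\sigma=(d+\sigma-2)\Lambda y^{-2}+O(1),\qquad D_\sigma=(d-1-\sigma\gamma)\Lambda/y,\\
D_\sigma\ge-\eps+j(d-1-\sigma\gamma)+(1-j)(\sigma-1)\ge c_0-\eps-(p-1)\Lambda/L,
\end{gather*}
where $O(1)$ does not depend on $\Lambda$. We choose $\Lambda$ large, then $L$ large, and $\eps=c_0/3$. Then on each set $\{y\le L'\}$, the functions $y^2U$ and $y^2V$ are bounded, and $y^2D_\sigma\ge c(L')>0$.

\step{Step 3: an algebraic problem.}
We claim that there is a $p$-elliptic $3\times3$ matrix $B(\varrho,t)$, with second row $(0,1,0)$, such that
\begin{equation}\label{alg}
B\,(\mu,\ y\nu,\ i)^T=(y^2j,\ y\nu,\ iy^2V)^T .
\end{equation}
For large $y$ we have $j=V=0$ and $\nu=1$. There we take the identity matrix with its second column replaced by $(-\mu/y,\,1,\,-i/y)^T$. It is $p$-elliptic for $y>L'$, if $L'$ is large. For $y\le L'$ we take
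\[ B=\begin{pmatrix}a\mu^{-2}+\ell^2&2\ell&-ib/\mu\\0&1&0\\-ib/\mu&0&c\end{pmatrix},\qquad
\begin{aligned}&\ell=-y\nu/\mu,&&b=2(p-1)p^{-2}y^2(U-V),\\&a=y^2U-b,&&c=y^2V+b.\end{aligned} \]
This matrix is bounded, since $|\mu|\ge\min(1,\gamma_0)$, and it satisfies \eqref{alg}. Write $\xi_1/\mu=\alpha_1+i\beta_1$ and $\xi_3=\alpha_3+i\beta_3$. Then $Q_p(B;\xi)$ is the sum of \eqref{shear} and
\[ (p-1)(a\alpha_1^2+c\alpha_3^2)+a\beta_1^2+c\beta_3^2+(p-2)\,b\,(\alpha_1\beta_3+\alpha_3\beta_1). \]
This form is uniformly positive, because
\[ a+c=y^2D_2\qquad\text{and}\qquad4(p-1)ac-(p-2)^2b^2=\frac{4(p-1)^2}{p^2}\,y^4D_pD_{p'} \]
are bounded from below by positive constants. The claim follows.

\step{Step 4: the coefficients.}
Let $K=(-x_2,x_1,0,\dots,0)/\varrho$. Let $\Pi$ be the orthogonal projection onto the tangent space of the horizontal sphere $\{|x|=\varrho\}\times\{t\}$. Let $\Gamma$ be the real $3\times(d+1)$ matrix with rows $(x/\varrho,0)$, $e_t$ and $K$. For small $\delta>0$, the matrix
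\[ A=\Gamma^T\big(B-\delta(d-1)\,e_3\otimes e_3\big)\Gamma+\delta\,\Pi \]
is $p$-elliptic, because $|\Gamma\xi|^2+|\Pi\xi|^2\ge|\xi|^2$. Its last row is $(0,1)$. Since $\Gamma\nabla u=(u/\varrho)(\mu,y\nu,i)^T$, \eqref{alg} gives
\[ A\nabla u=\mathbf F+i\big(y^2V-\delta(d-1)\big)\frac u\varrho\,K+\delta\,\Pi\nabla u . \]
We have $\div(\phi uK)=i\phi u/\varrho$ for any $\phi=\phi(\varrho,t)$, and $\div(\Pi\nabla u)=-(d-1)u/\varrho^2$. Hence $\div(A\nabla u)=0$ away from the axis $x=0$. The axis has co-dimension $d\ge2$ and $A\nabla u$ is locally bounded, so $u$ is a solution in $\R^{d+1}_+$. \qed

\begin{rmk}\label{B4}
If $n-d=2$, then (D$_q$) can fail for all $q$ for a \emph{constant} complex elliptic matrix. Take $\mu\notin\R$ with $0<\Re\mu<1/2$, and let $\tau=1+\mu(1-\mu)\notin\R$. Let $\mathsf J$ be the rotation by $\pi/2$ in $\R^2$. The normal matrix $\cA=a\diag(I_d,\,I+i\tau\mathsf J)$ has eigenvalues $a$ and $a(1\pm\tau)$, so it is elliptic for a suitable $a\in\C$. For $u=U(x,r)e^{-i\vartheta}$, where $t=re^{i\vartheta}$, the equation is $\Delta_{x,r}U=\mu(\mu-1)U/r^2$. It is solved by
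\[ U(x,r)=\int e^{ix\cdot\xi}\,\psi(\xi)\sqrt r\,K_{1/2-\mu}(r|\xi|)\,d\xi,\qquad\psi\in C_0^\infty(\R^d\setminus\{0\}), \]
where $K_{1/2-\mu}$ is the modified Bessel function. Since $|U|\lesssim r^{\Re\mu}e^{-cr}(1+|x|)^{-d}$, uniqueness fails for every $q$.
\end{rmk}

\section{Large Carleson norms}\label{Slarge}

\subsection{Proof of Theorem \ref{Large}(i)}

The elliptic measure is $A_\infty$ as soon as $\int_{T(x,R)}|t||\nabla u|^2dm\le CR^d$ for all $x$, all $R$, and all solutions with $0\le u\le1$. This is \cite[Theorem 8.9]{DFM2}, or \cite{KKPT} when $d=n-1$. Take $x=0$ and let $\zeta=\chi_R\eta_\eps$ be as in Section \ref{Suniq}. We test the equation with $uG\zeta^2$, and use Proposition \ref{PG} together with $\int\Xi\cdot\nabla(u^2\zeta^2)\,dm=0$. We get
\[ \int G\zeta^2\cA\nabla u\cdot\nabla u\,dm=\int\big(u^2\zeta\,\Xi\cdot\nabla\zeta-u\zeta^2\cE\cdot\nabla u-2uG\zeta\,\cA\nabla u\cdot\nabla\zeta\big)dm . \]
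By Young's inequality,
\[ \int|t|\zeta^2|\nabla u|^2dm\lesssim\int\Big(|\nabla\zeta|+|t||\nabla\zeta|^2+\zeta^2\frac{|\cE|^2}{|t|}\Big)dm\lesssim(1+K)R^d . \]
It remains to let $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{Large}(ii)}

By \eqref{lift} we may work in the half-space, and we may assume that $\eps$ is small. We build a complex, stopped version of Kahane's martingale \cite{Ka}, and extend its primitive to the half-plane in the manner of \cite{FKP}.

\step{Step 1: a function of unbounded variation.}
Let $\varrho=(1+\sqrt{1+\eps^2})/2$, and fix an integer $k\ge2$ with $\varrho^k-4^{-k}>1$. To each $4$-adic interval $I\subset\R$ with $|I|\le1$ we attach a number $w_I$ and a status, active or inactive.
\begin{itemize}
\item Intervals of length $1$ are active, with $w_I=1$.
\item The four children of an active $I$ receive, from left to right, $w_I$ times $1,\ 1+i\eps,\ 1-i\eps,\ 1$. They are active, with one exception: for each active interval of generation $jk$, its leftmost descendant of generation $(j+1)k$ is inactive.
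\item The children of an inactive $I$ are inactive and receive $w_I$.
\end{itemize}
The extreme children inherit the value of their parent. So the values on two adjacent intervals of the same length have ratio $1+O(\eps)$. Also $|w_I|$ grows by at most a factor $\sqrt{1+\eps^2}$ per generation, so $|w_I|\le|I|^{-1/4}$. Summing a geometric series, we obtain a continuous function $f$ whose increment on each $I$ is $w_I|I|$. On $3I$ it differs from an affine function of slope $w_I$ by $O(\eps|w_I||I|)$.

Let $I_0\subset[0,1/4]$ be active and of generation $k$. The sum of $|w_I||I|$ over its active descendants of generation $(j+1)k$ equals $|w_{I_0}||I_0|(\varrho^k-4^{-k})^j$. Hence $f$ has unbounded variation on $[0,1/4]$.

On the other hand, $f$ is affine on each inactive interval. Let $Z$ be the complement of the union of their interiors. Each $I$ contains an inactive interval of length at least $4^{-2k}|I|$, so $Z$ is porous at scales below $1$. Consequently there is $\eta>0$ such that $|\{x\in I:\dist(x,Z)<\delta|I|\}|\le C\delta^\eta|I|$ for $0<\delta<1$. It follows that, for each $C'$, the measure $dx\,dt/t$ restricted to $\{t<C',\ \dist(x,Z)\le C't\}$ is a Carleson measure.

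\step{Step 2: the coefficients.}
Let $\psi\in C_0^\infty(-1,1)$ be even, with integral $1$. For $0<t\le1$ set
\[ V(x,t)=\int f(x-ty)\psi(y)\,dy,\qquad v=t\,\dr_xV,\qquad\Sigma=(-\dr_tV,\ \dr_xV). \]
If $x\in I$ and $|I|/4<t\le|I|$, then $|\dr_xV-w_I|+|\dr_tV|+t|\nabla^2V|\lesssim\eps|w_I|$. So both $\nabla v$ and $\Sigma$ are of the form $w_I(e_t+O(\eps))$, and they are equal where $\dist(x,Z)>t$. Regard them as functions of $(x_1,t)$ in $\R^{d+1}_+$. Define $A$ by
\[ A^T\xi=\xi+\frac{\xi\cdot e_t}{\dr_tv}\,(\Sigma-\nabla v)\quad\text{in }T(0,1),\qquad A=I\quad\text{elsewhere}. \]
Then $|A-I|\lesssim\eps$. By Step 1, $A-I\in CM(K)$ for some $K$, and this remains true if we take suprema on Whitney regions as in \cite{FMZ}. In $T(0,1)$, the field $A^T\nabla v=\Sigma$ is divergence free, and $|\nabla v|+|v|/t\lesssim t^{-1/4}$.

\step{Step 3: failure of (D$_q$).}
Suppose that (D$_q$) is well-posed. Let $g\in C_0^\infty(B(0,1/2))$ and let $u$ be the Lax--Milgram solution with datum $g$. For the Dirichlet Laplacian, $\nabla\Delta^{-1}\div$ is bounded on $L^2\cap L^{d+2}$. As $\eps$ is small, a Neumann series shows that $\nabla u\in L^{d+2}$, so $u$ is continuous up to the boundary. Outside a large ball, $u$ is harmonic, has finite energy and vanishes on the boundary. Therefore $|u|\le C_g(1+|(x,t)|)^{-d}$, and $\wt Nu\in L^q$. So $u$ is the solution of (D$_q$), and $\|\wt Nu\|_q\le C\|g\|_q$.

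Let $\chi$ be a smooth cut-off function that equals $1$ on $T(0,1/2)$ and $0$ outside $T(0,3/4)$. An integration by parts gives $\int\Sigma\cdot\nabla(\chi u)=\int f(x_1)\,\dr_1g\,dx$. The equation gives $\int A\nabla u\cdot\nabla(\chi v)=0$. Subtracting,
\[ \Big|\int f\,\dr_1g\,dx\Big|=\Big|\int(u\Sigma-vA\nabla u)\cdot\nabla\chi\Big|\lesssim\int_{T(0,1)}t^{-1/4}\big(|u|+t|\nabla u|\big)\lesssim\|\wt Nu\|_q\lesssim\|g\|_q . \]
Thus $f'\in L^{q'}(-1/3,1/3)$, which contradicts Step 1. \qed

\end{document}
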